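# Tropical cohomology of Berkovich spaces and K-cohomology of the special fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikami identified the rational tropical cohomology of a smooth variety over a trivially valued field with the Zariski cohomology of tropical Milnor K-sheaves. We prove this comparison with integer coefficients, over every non-archimedean field, for all smooth and strictly semistable formal schemes. Over perfect trivially valued fields we prove a version for all varieties, with arbitrary singularities. In particular, for a variety with good reduction, $H^{p,p}$ is the integral Chow group of the special fibre. We deduce that Liu's Hodge isomorphism conjecture implies the $K_1$-case of Parshin's conjecture, and we prove cases of Liu's conjecture in every dimension.

## 1. Introduction

Let $k$ be a field complete for a non-archimedean absolute value, possibly trivial. Let $k^\circ$ be its valuation ring and $\tilde k$ its residue field. A *variety* is a separated scheme of finite type over a field.

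In §3 we describe sheaves $\mathcal F^p$ on $k$-analytic spaces, and we put $H^{p,q}(X)=H^q(X,\mathcal F^p)$. On the analytification of a variety, $\mathcal F^p$ is the coefficient sheaf of Jell's integral tropical cohomology [J2]. Then $\mathcal F^p\otimes\mathbb Q$ gives the groups of [M1], and $\mathcal F^p\otimes\mathbb R$ gives the Dolbeault cohomology of Chambert-Loir and Ducros [CD]; see [J2], [L].

For a field extension $F/\tilde k$, put
$$K^p(F/\tilde k)=\operatorname{im}\Big(\textstyle\bigwedge^p_{\mathbb Z}F^\times\to\prod_w\bigwedge^p_{\mathbb Q}(\Gamma_w\otimes\mathbb Q)\Big),$$
where $w$ runs over the valuations of $F$ trivial on $\tilde k$ and $\Gamma_w$ is the value group. This is the lattice generated by symbols in Mikami's tropical Milnor K-group. On a smooth $\tilde k$-variety, $\mathcal K^p$ denotes the sheaf of unramified elements.

### Previous results

The most general comparison theorems I know are Mikami's.

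* If $k$ is trivially valued and $Y$ is smooth, then $H^q(Y^{\rm an},\mathcal F^p\otimes\mathbb Q)\cong H^q(Y_{\rm Zar},\mathcal K^p\otimes\mathbb Q)$ [M1, Theorem 1.1]. He notes that his proof would need modification for integer coefficients.
* There is a rational weight spectral sequence for semistable degenerations coming from projective families over an algebraic curve [M1, Corollary 1.2]. The ground field is then discretely valued and of equal characteristic.

Over general fields, curves were treated by Jell–Wanner [JW] and Jell [J1], and [J2] contains partial integral computations for curves and toric varieties. For polyhedral counterparts see [AP] and [M2].

### New results

Formal schemes are separated, flat and topologically of finite presentation over $k^\circ$. We write $\mathfrak X_\eta$ for the generic fibre and $Y$ for the special fibre. If $\mathfrak X$ is the completion of a proper model of a variety $X$, then $\mathfrak X_\eta=X^{\rm an}$.

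**Theorem A.** *Let $k$ be arbitrary and $\mathfrak X$ smooth. There are natural isomorphisms*
$$H^{p,q}(\mathfrak X_\eta)\cong H^q(Y_{\rm Zar},\mathcal K^p)\cong H^q(Y_{\rm Nis},\mathcal K^p).$$
*In particular $H^{p,p}(\mathfrak X_\eta)\cong \mathrm{CH}^p(Y)$, and $H^{p,q}(\mathfrak X_\eta)=0$ for $q>p$. If $k$ is trivially valued, these groups equal $H^{p,q}(Y^{\rm an})$.*

Mikami's main theorem is the trivially valued case tensored with $\mathbb Q$.

Next fix $\pi\in k$ with $0<|\pi|<1$, and put
$$\mathfrak S_r=\operatorname{Spf}k^\circ\langle T_0,\dots,T_r\rangle/(T_0\cdots T_r-\pi).$$
Call $\mathfrak X$ *strictly semistable* if it is Zariski locally étale over some $\mathfrak S_r\times\widehat{\mathbb A}^m$. Let $Y_J$ be the intersection of a set $J$ of irreducible components of $Y$. Let $\mathcal K^p_{\log}$ be the Nisnevich sheaf on $Y$ generated by symbols in units and the $T_i$; the precise definition is in §6.

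**Theorem B.** *If $\mathfrak X$ is strictly semistable, then $H^{p,q}(\mathfrak X_\eta)\cong H^q(Y_{\rm Nis},\mathcal K^p_{\log})$. There is a spectral sequence of abelian groups*
$$E_1^{a,b}=\bigoplus_{u\ge\max(0,a)}\ \bigoplus_{|J|=2u-a+1}H^{a+b-u}(Y_J,\mathcal K^{p+a-u})\ \Longrightarrow\ H^{p,a+b}(\mathfrak X_\eta).$$

Here $k$ may have mixed characteristic or a non-discrete valuation, and $\mathfrak X$ need not be proper or algebraizable.

**Theorem C.** *Let $k$ be perfect and trivially valued. Let $\mathcal K^p_{\rm cdh}$ be the cdh sheafification of*
$$U\mapsto\operatorname{im}\Big(\textstyle\bigwedge^p\mathcal O(U)^\times\to\prod_{u\in U}K^p(\kappa(u)/k)\Big).$$
*For every $k$-variety $X$, we have $H^{p,q}(X^{\rm an})\cong H^q(X_{\rm cdh},\mathcal K^p_{\rm cdh})$.*

Resolution of singularities is not used. Applications to Liu's conjecture are in §8.

We take from [M1] the description of stalks by valuations of higher rank, and the strategy of combining homotopy invariance with Gabber's effacement argument [CHK]. The main new steps are an integral acyclicity theorem for discs and circles over any valued field (§4), and a decomposition of the local cohomology of a semistable model into constant sheaves on the faces of a simplex (§6).

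## 2. Conventions

We use proper base change freely. We also use that cohomology of compact Hausdorff spaces commutes with filtered colimits of sheaves and turns cofiltered limits of spaces into colimits. In particular, on a compact space it commutes with $\otimes\,\mathbb Q$ and $\otimes\,\mathbb R$.

The space $\mathfrak X_\eta$ is compact. If $k$ is trivially valued, then $\mathfrak X$ is just a variety $Y$, and $\mathfrak X_\eta$ is the set $Y^\beth\subset Y^{\rm an}$ of points having a centre on $Y$.

Let $\mathrm{red}:\mathfrak X_\eta\to Y$ be the reduction map and put $]Z[\;=\mathrm{red}^{-1}(Z)$. This *tube* is open if $Z$ is closed, and compact if $Z$ is open. If $Y$ is reduced, a generic point $\xi$ has a unique preimage $x_\xi$. The field $\mathcal H(x_\xi)$ has residue field $\kappa(\xi)$ and value group $|k^\times|$ [B1, 2.4.4].

An étale $Y$-variety $U$ lifts uniquely to an étale $\mathfrak U\to\mathfrak X$. An étale morphism of formal schemes that maps one subscheme isomorphically onto another induces an isomorphism of their tubes [B2, Lemma 4.4]. Applying this to the two projections of a fibre product gives:

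**(T)** If $\mathfrak U_1,\mathfrak U_2$ are étale over $\mathfrak X$, then a $Y$-isomorphism between subschemes $Z_i\subset U_i$ induces a canonical isomorphism $]Z_1[\;\cong\;]Z_2[$ over $\mathfrak X_\eta$, compatible with reduction.

## 3. The coefficient sheaf

Let $L/k$ be an extension of real-valued fields. Let $\mathcal R(L)$ be the set of valuation rings $O$ of $L$ with $k^\circ\subset O\subset L^\circ$. These are the preimages of the valuation rings $\tilde O$ of $\tilde L$ containing $\tilde k$. Put
$$\Lambda_O=(L^\times/k^\times O^\times)\otimes\mathbb Q,\qquad K^p(L)=\operatorname{im}\Big(\textstyle\bigwedge^pL^\times\to\prod_{O\in\mathcal R(L)}\bigwedge^p\Lambda_O\Big).$$
For trivial absolute values this is the group of §1. We write $\{a_1,\dots,a_p\}$ for symbols. The following properties will be used throughout.

**(K1)** *$K^*(L)$ is a torsion-free quotient ring of Milnor K-theory $K^M_*(L)$, and $\{c\}=0$ for $c\in k^\times(1+L^{\circ\circ})$.*

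The Steinberg relation holds because one of $a$, $1-a$, $(1-a)/a$ lies in $O^\times$.

**(K2)** *An extension $L\subset L'$ induces an injection $K^*(L)\to K^*(L')$. It is bijective if the residue fields and value groups agree.*

Indeed, $\mathcal R(L')\to\mathcal R(L)$ is surjective and each $\Lambda_{O'\cap L}\to\Lambda_{O'}$ is injective. The second assertion follows from (K1).

**(K3)** *Lifting units gives an injection $K^*(\tilde L/\tilde k)\to K^*(L)$, which is bijective if $|L^\times|=|k^\times|$. If $|t_1|,\dots,|t_m|$ are independent in $(|L^\times|/|k^\times|)\otimes\mathbb Q$, then the $2^m$ products of distinct $\{t_i\}$ are linearly independent over $K^*(\tilde L/\tilde k)$.*

This follows from the exact sequences $0\to\Lambda_{\tilde O}\to\Lambda_O\to(|L^\times|/|k^\times|)\otimes\mathbb Q\to0$.

**Lemma 3.1.** *Let $A$ be a $k$-algebra. Let $x_i$ be multiplicative seminorms on $A$, extending the absolute value of $k$ and converging to $x$ along an ultrafilter. Given $O_i\in\mathcal R(\mathcal H(x_i))$, there is $O\in\mathcal R(\mathcal H(x))$ such that, for $g\in A^\times$,*
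$$g(x)\in O^\times\iff g(x_i)\in O_i^\times\text{ for almost all }i.$$
*Consequently, for $\alpha\in\bigwedge^pA^\times$, the set of $x$ with $\alpha(x)=0$ in $K^p(\mathcal H(x))$ is open.*

*Proof.* An element of the local ring $A_{\ker x}$ can be evaluated at almost all $x_i$. The elements $g$ with $g(x_i)\in O_i$ for almost all $i$ form a subring. It contains $k^\circ$ and all $g$ with $|g(x)|<1$, and it contains no $g$ with $|g(x)|>1$. It contains $g$ or $g^{-1}$ for each unit $g$. It therefore determines a valuation ring of $\widetilde{\mathcal H(x)}$ over $\tilde k$, and hence the required $O$.

Let $M\subset A^\times$ be generated by the entries of $\alpha$. By finite generation, $\ker(M_{\mathbb Q}\to\Lambda_O)\subset\ker(M_{\mathbb Q}\to\Lambda_{O_i})$ for almost all $i$. So if $\alpha$ is nonzero in every $\bigwedge^p\Lambda_{O_i}$, it is nonzero in $\bigwedge^p\Lambda_O$. Thus the non-vanishing locus is closed. ∎

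Let $X$ be a Hausdorff analytic space over $k$ or over a complete extension of $k$. The groups $K^p$ are always taken relative to $k$. A section of $\mathcal F^p$ is a family $s_x\in K^p(\mathcal H(x))$ with the following property: every point has a neighbourhood that is a finite union of affinoid domains $V_i$, on each of which $s$ comes from $\bigwedge^p\mathcal O(V_i)^\times$.

**Lemma 3.2.** $\mathcal F^p_x=K^p(\mathcal H(x))$.

*Proof.* Evaluation at $x$ is injective by Lemma 3.1. For surjectivity, take a neighbourhood $\bigcup V_i$ of $x$ with each $V_i$ affinoid and containing $x$. By density and (K1), after shrinking the $V_i$, a given element is represented by $\alpha_i\in\bigwedge^p\mathcal O(V_i)^\times$. The locus in $V_i\cap V_j$ where $\alpha_i\ne\alpha_j$ is compact and misses $x$. So the $\alpha_i$ glue near $x$. ∎

Thus $\mathcal F^p$ has pullback maps, and its formation commutes with restriction to analytic domains, closed subspaces and fibres.

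We now compare with the usual sheaf on the analytification of a variety. Take a chart, that is, a closed embedding of an open subvariety $U$ in a toric variety. Let $T$ be the torus orbit containing $x$, with character lattice $M$. The chart contributes to the stalk at $x$ the group
$$\textstyle\bigwedge^pM\big/\{\alpha:\ \alpha|_{\operatorname{Tan}P}=0\text{ for all polyhedra }P\ni\operatorname{trop}(x)\text{ of }\operatorname{Trop}(U\cap T)\}.$$
This is the dual of the saturated multitangent lattice of [J2, §3]. Tensored with $\mathbb Q$, it is the group of [M1, §6]. The stalk is the colimit over charts.

**Proposition 3.3.** *This sheaf is $\mathcal F^p$.*

*Proof.* Both sheaves are quotients of $\bigwedge^p$ of the pullback of the sheaf of algebraic units. We compare the kernels at $x$.

Suppose $\alpha$ vanishes on all $\operatorname{Tan}P$ as above, and let $O\in\mathcal R(\mathcal H(x))$. Choose a finite tropical basis of the ideal of $U\cap T$ [MS, Theorem 2.6.6]. In each of its polynomials, at least two terms have minimal $O$-valuation at $x$. Comparing these terms with all terms of the same polynomial gives inequalities
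$$\ell_i(\omega)=\langle m_i,\omega\rangle-\log|c_i|\ge0,\qquad\text{with } c_i\chi^{m_i}(x)\in O.$$
They define a polyhedron $Q\subset\operatorname{Trop}(U\cap T)$ containing $\operatorname{trop}(x)$. Hence $\alpha|_{\operatorname{Tan}Q}=0$.

The space $(\operatorname{Tan}Q)^\perp$ is spanned by those $m_i$ with $\ell_i|_Q=0$. By Farkas' lemma, these $\ell_i$ satisfy a relation $\sum n_i\ell_i=0$ in which every $n_i$ is a positive integer. So $\prod(c_i\chi^{m_i}(x))^{n_i}\in k^{\circ\times}$, and each factor lies in $O^\times$. Thus $(\operatorname{Tan}Q)^\perp$ dies in $\Lambda_O$, and $\alpha$ dies in $\bigwedge^p\Lambda_O$.

Conversely, suppose $\alpha(x)=0$. By Lemma 3.1 we may enlarge the chart so that $\alpha$ vanishes at all points over a neighbourhood of $\operatorname{trop}(x)$. Let $P\ni\operatorname{trop}(x)$. Choose $\omega$ in its relative interior and in this neighbourhood. Choose $v\in\operatorname{Tan}P$ such that every $m\in M$ orthogonal to $v$ is orthogonal to $\operatorname{Tan}P$.

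Take points $y_n\in(U\cap T)^{\rm an}$ over $\omega+v/n$. By properness of $\operatorname{trop}$, they have an ultralimit $y$ over $\omega$. Apply Lemma 3.1 with $O_n=\mathcal H(y_n)^\circ$. If $c\chi^m(y)\in O^\times$, then $|c\chi^m(y_n)|=1$ for infinitely many $n$, so $m\perp\operatorname{Tan}P$. Hence $\alpha(y)=0$ implies $\alpha|_{\operatorname{Tan}P}=0$. ∎

## 4. Discs and circles

Let $L/k$ be any complete extension. Write $x_{c,\rho}\in\mathbb A^{1,\rm an}_L$ for the Gauss point with centre $c\in L$ and radius $\rho>0$.

**Lemma 4.1.** *Let $\theta$ be an exterior variable of degree one. There is a ring homomorphism*
$$\ell:K^*(\mathcal H(x_{0,\rho}))\to K^*(L)\oplus\theta K^*(L),\qquad\ell\Big\{\sum c_it^i\Big\}=\{c_m\}+m\theta,$$
*where $m$ is the least index maximizing $|c_i|\rho^i$. It is compatible with extensions of $L$.*

*Proof.* The leading term $c_mt^m$ is multiplicative, so $\ell$ is defined on $\bigwedge^*L(t)^\times$. To see that it descends, we may by (K2) enlarge $L$, and then rescale to $\rho=1$.

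Given $O\in\mathcal R(L)$, compose the Gauss valuation, the order at $t=0$ on $\tilde L(t)$, and the valuation of $\tilde O$. For the resulting $O'\in\mathcal R(L(t))$, the leading term identifies $\Lambda_{O'}$ with $\Lambda_O\oplus\mathbb Q\theta$. So an element that dies for all $O'$ is killed by $\ell$. ∎

**Theorem 4.2.** *Let $D=\{|t|\le\rho\}$ and $C=\{|t|=\rho\}$ over $L$. Then $\mathcal F^*$ has no higher cohomology on $D$ or $C$, and*
$$H^0(D,\mathcal F^*)=K^*(L),\qquad H^0(C,\mathcal F^*)=K^*(L)\oplus\{t\}K^*(L).$$
*The latter is free over $K^*(L)$ on $1$ and $\{t\}$.*

*Proof.* Let $E$ be $D$ or $C$. It is an inverse limit of finite trees (see [B1, §4.2]). So it has cohomological dimension at most one, and constant sheaves on it are acyclic.

*Vanishing.* Let $E_0\subset E$ be the set of points with nonzero kernel. It injects into the set of closed points of $\mathbb A^1_L$. The residue maps define an exact sequence of sheaves on $E$,
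$$0\to\mathcal U\to\underline{K^M_p(L(t))}\xrightarrow{\ \partial\ }\bigoplus_{x\in E_0}i_{x*}K^M_{p-1}(L(x))\to0 .$$
By Milnor's exact sequence [Mi, Theorem 2.3], $\partial$ is surjective on global sections. Hence $H^1(E,\mathcal U)=0$.

Every germ of $\mathcal U$ at a point $x$ is a sum of symbols of rational functions invertible at $x$; for $x\in E_0$ this is [GS, Proposition 7.1.7]. Define $\mathcal U\to\mathcal F^p$ by the natural map at $x\notin E_0$, and by specialization to $K_p^M(L(x))$ at $x\in E_0$. It sends such symbols to the corresponding local sections, so it is a morphism of sheaves. It is surjective by Lemma 3.2. Its kernel has no $H^2$, so $H^1(E,\mathcal F^p)=0$.

*Sections.* We show that each section $s$ has the form $\gamma_0+\{t\}\gamma_1$, with $\gamma_1=0$ for $D$. By (K2) it suffices to do this after extending $L$. Indeed, $\ell(s(x_{0,\rho}))=\gamma_0+\theta\gamma_1$ then shows that the $\gamma_i$ are unique and come from the original field.

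So assume that $L$ is algebraically closed, $|L^\times|=\mathbb R_{>0}$ and $\rho=1$. Every point of $E$ is then either some $x_{c,r}$, or satisfies $K^*(\mathcal H(x))=K^*(L)$ by (K2).

At $x=x_{c,r}$, the ring $K^*(\mathcal H(x))$ is generated over $K^*(L)$ by the $\{t-a\}$. Here $a$ runs over representatives of the open discs of radius $r$ in $\{|t-c|\le r\}$. The Steinberg relation $\{\frac{t-a}{b-a},\frac{t-b}{a-b}\}=0$ makes products of these generators linear. So near $x$ we have a finite sum
$$s=\beta+\sum_a\{t-a\}\beta_a,\qquad\beta,\beta_a\in K^*(L).\tag{1}$$
For $E=C$, first subtract a multiple of $\{t\}$ from $s$, so that the disc $|t|<1$ does not contribute to (1) at $x_{0,1}$. Now, at every point, each contributing open disc lies in $E$.

Let $\Sigma=\{x:s_x\notin K^*(L)\}$. This set is compact by Lemma 3.2. If it is nonempty, Zorn's lemma gives a minimal element $x_{c,r}$ for the closed partial order given by comparing seminorms on $L[t]$. Some $\beta_a$ in (1) is nonzero. For $r'<r$ close to $r$,
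$$s(x_{a,r'})\equiv\{t-a\}\beta_a\pmod{K^*(L)}.$$
So $x_{a,r'}\in\Sigma$ by Lemma 4.1, contradicting minimality. Thus $s$ is a section of the constant subsheaf $K^*(L)$, and $E$ is connected. ∎

Proper base change now gives:

**Corollary 4.3.** *For a compact $k$-analytic space $X$, and $D,C$ over $k$,*
$$H^{*,q}(X\times D)=H^{*,q}(X),\qquad H^{*,q}(X\times C)=H^{*,q}(X)\oplus\{t\}H^{*,q}(X),$$
*where multiplication by $\{t\}$ is injective on $H^{*,q}(X)$.*

## 5. Proof of Theorem A

### 5.1. The sheaves $\mathcal K^p$

For finitely generated $F/\tilde k$, put $N_p(F)=\ker(K^M_p(F)\to K^p(F/\tilde k))$. As in [M1, §7.2], these subgroups are stable under the structure maps of Milnor K-theory:

* For field extensions, use (K2).
* For residues, use composite valuations.
* For norms, use (K2) and the fact that a norm becomes a sum of conjugates in a normal closure.

So $N_*$ and $K^*(-/\tilde k)$ are cycle modules in the sense of Rost [R]. By [R, Theorem 6.1], $\mathcal K^p$ has a Gersten resolution on smooth varieties. This gives
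$$H^p(Y,\mathcal K^p)=\mathrm{CH}^p(Y),\qquad H^q(Y,\mathcal K^p)=0\quad(q>p),$$
as well as localization sequences for smooth divisors.

*The sheaf $\mathcal K^p$ is locally generated by symbols of units.* Indeed, by Gersten exactness for $N_*$, it is a quotient of the unramified Milnor sheaf. That sheaf is generated by symbols, also for finite residue fields [Ke, Proposition 10 and Theorem 13].

*Sections of $\mathcal K^p$ have values at all points.* Let $B$ be a local domain over $\tilde k$ with residue field $\kappa$. Suppose $\alpha\in\bigwedge^pB^\times$ vanishes in $K^p(\operatorname{Frac}B/\tilde k)$. Compose a valuation dominating $B$ with extensions of the valuations of $\kappa/\tilde k$. This shows that $\alpha$ vanishes in $K^p(\kappa/\tilde k)$.

Consequently, sections of $\mathcal K^p$ pull back along all morphisms of smooth varieties. Moreover, suppose the special fibre of a formal scheme $\mathfrak U$ maps to a smooth variety $V$. Then $a\in\mathcal K^p(V)$ defines a section
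$$x\longmapsto a(\mathrm{red}\,x)\in K^p(\kappa(\mathrm{red}\,x)/\tilde k)\subset K^p(\mathcal H(x))\tag{2}$$
of $\mathcal F^p$ on $\mathfrak U_\eta$. Locally on $\mathfrak U$, it is obtained by lifting the entries of symbols.

### 5.2. Descent

For any formal scheme $\mathfrak X$, consider the presheaf of complexes $\mathbf H(U)=R\Gamma(\mathfrak U_\eta,\mathcal F^p)$ on étale $Y$-varieties. For $Z\subset U$ closed, the fibre of $\mathbf H(U)\to\mathbf H(U\setminus Z)$ is $R\Gamma_c(]Z[,\mathcal F^p)$.

By (T), $\mathbf H$ takes elementary Nisnevich squares to homotopy cartesian squares. It therefore satisfies Zariski and Nisnevich descent [V]. For either topology, with $\mathcal H^b$ the cohomology sheaves of $\mathbf H$, we get
$$H^a(Y,\mathcal H^b)\Longrightarrow H^{p,a+b}(\mathfrak X_\eta).\tag{3}$$
Now let $\mathfrak X$ be smooth. Let $U$ be connected and étale over $Y$, of dimension $d$, with generic point $\xi$.

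**Lemma 5.1.** *A class $c\in H^{p,q}(\mathfrak U_\eta)$ that vanishes on $\{x_\xi\}$ vanishes Zariski locally on $U$.*

*Proof.* It suffices to work near a closed point $y$. We may assume that $U$ is affine and $d\ge1$. The tubes of the nonempty open subsets of $U$ intersect in $\{x_\xi\}$. So $c$ vanishes on $]U\setminus Z[$ for some principal divisor $Z$, and we may assume $y\in Z$.

We use Gabber's presentation lemma: [CHK, Theorem 3.1.1] for infinite fields and [HK, Theorem 1.1] for finite fields. It gives a morphism $\varphi$ from an affine neighbourhood of $y$ to $\mathbb A^{d-1}\times\mathbb A^1$, and an open $V\subset\mathbb A^{d-1}$. After shrinking $U$ around $y$, they satisfy:

* $\varphi:U\to V\times\mathbb A^1$ is étale;
* $\varphi$ maps $Z$ isomorphically onto a closed subscheme finite over $V$;
* $\varphi^{-1}\varphi(Z)=Z$.

Lift the coordinates of $\varphi$. This gives an étale morphism $\mathfrak U\to\mathfrak V\times\widehat{\mathbb A}^1$.

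The class $c$ comes from $H^q_c(]Z[,\mathcal F^p)$. Since $\varphi(Z)$ is closed in $V\times\mathbb P^1$, (T) and extension by zero give a class $c'$ on $\mathfrak V_\eta\times\mathbb P^{1,\rm an}$. It satisfies $\varphi^*c'=c$ and $c'|_{t=\infty}=0$.

By Corollary 4.3, $c'$ vanishes on $\{|t|\ge1\}$. It therefore vanishes on $\{t=1\}$, and by Corollary 4.3 again on $\{|t|\le1\}$. So $c=0$. ∎

Thus $\mathcal H^q=0$ for $q>0$, and evaluation at $x_\xi$ embeds $H^{p,0}(\mathfrak U_\eta)$ in $K^p(\kappa(\xi)/\tilde k)$. By (2), the image contains $\mathcal K^p(U)$.

**Lemma 5.2.** *The image equals $\mathcal K^p(U)$.*

*Proof.* Let $s$ be a section and $z\in U$ a point of codimension one. We show that $s(x_\xi)$ has zero residue at $z$.

We may replace $k$ by its completed algebraic closure. This does not change $K^*(L)$ for fields $L$ containing that closure. It multiplies residues by ramification indices, which is harmless by (K1) and (K2).

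Shrink $U$ around $z$. We may assume that $\mathfrak U$ has étale coordinates, the first of which, $t$, cuts out $Z=\overline{\{z\}}$ in $U$. We may also assume $s(x_\xi)=\{t\}\beta+\gamma$ with $\beta,\gamma\in\mathcal K^*(U)$. The residue is then $\beta(z)$.

Put $\mathfrak Z=\{t=0\}\subset\mathfrak U$. By (T), $]Z[\;\cong\mathfrak Z_\eta\times\{|t|<1\}$. So $]z[$ is the open unit disc over $L=\mathcal H(x_z)$, where $x_z\in\mathfrak Z_\eta$ lies over $z$.

The set $]z[\,\cup\{x_\xi\}=\bigcap_{U'\ni z}]U'[$ is compact, and $x_\xi$ is its only point with $|t|=1$. Hence $x_{0,r}\to x_\xi$ as $r\to1$. For $r$ near $1$ we obtain
$$s(x_{0,r})=\{t\}\beta(z)+\gamma(z).$$
By Theorem 4.2 the left side lies in $K^p(L)$. Lemma 4.1 gives $\beta(z)=0$. ∎

Now (3) gives the isomorphisms of Theorem A. Its last sentence follows from the next lemma, an integral form of an observation in [M1, §6.2].

**Lemma 5.3.** *Let $k$ be trivially valued and $X$ any variety. Then $R\Gamma(X^{\rm an},\mathcal F^p)\cong R\Gamma(X^\beth,\mathcal F^p)$. The same holds for $\mathcal F^p\otimes\mathbb Q$ and $\mathcal F^p\otimes\mathbb R$.*

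*Proof.* By Mayer–Vietoris we may assume that $X$ is closed in $\mathbb A^n$. Put $h=\max(0,\log|t_1|,\dots,\log|t_n|)$, so that $X^\beth=h^{-1}(0)$.

Raising seminorms to powers identifies $h^{-1}((0,R])$ with $h^{-1}(1)\times(0,R]$. The sheaf is pulled back from the first factor, because $K^p$ of a valued field depends only on its valuation ring. A half-open interval has no compactly supported cohomology. So $h^{-1}([0,R])$ and $X^\beth$ have the same cohomology. Take the derived limit as $R\to\infty$. ∎

## 6. Proof of Theorem B

For $U$ étale over $Y$, let $\mathcal L(U)$ be the group of $f\in\mathcal O(\mathfrak U_\eta)^\times$ such that $|f(x_\xi)|=|\pi|^{m_\xi}$, with $m_\xi\in\mathbb Z$, for each generic point $\xi$ of $U$. Since $U$ is reduced, a function with $|f(x_\xi)|\le1$ for all $\xi$ lies in $\mathcal O(\mathfrak U)$. So $\mathcal L$ is locally generated by $\mathcal O_{\mathfrak U}^\times$ and the $T_i$.

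With an exterior variable $\epsilon$ of degree one, put
$$[f]=\big(\{\overline{f/\pi^{m_\xi}}\}+m_\xi\epsilon\big)_\xi\ \in\ \bigoplus_\xi\big(K^*(\kappa(\xi)/\tilde k)\oplus\epsilon K^*(\kappa(\xi)/\tilde k)\big).$$
In particular $[\pi]=\epsilon$. Let $\widetilde{\mathcal K}^*$ be the Nisnevich subsheaf of rings generated by the $[f]$. Let $\mathcal K^*_{\log}$ be its image under $\epsilon\mapsto0$.

### 6.1. Local algebra

Fix a point $y$ of an étale $Y$-scheme. Absorbing invertible coordinates, we may assume that $T_j(y)=0$ for all $j\in\mathbf I=\{0,\dots,r\}$.

The deepest stratum $Z$ is étale over $\mathbb A^m$; let $\mathfrak Z$ be its lift. The given formal scheme and $\mathfrak S_r\times\mathfrak Z$ are étale over $\mathfrak S_r\times\widehat{\mathbb A}^m$ and have a common Nisnevich neighbourhood of $y$. So we may assume $\mathfrak X=\mathfrak S_r\times\mathfrak Z$.

Let $B$ be the henselization of $\mathbb A^{r+1}\times Z$ at $y$, so that $\mathcal O^h_{Y,y}=B/(T_0\cdots T_r)$. Put $A=\mathcal K^*(B)$. For such rings, $\mathcal K^*$ and its cohomology are defined by colimits.

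The substitutions $T_j\mapsto0$ define commuting idempotent endomorphisms $e_j$ of $B$ and of $A$. Hence
$$A=\bigoplus_{H\subset\mathbf I}P_H,\qquad P_H=\{a:\ e_ja=a\ (j\in H),\ \ e_ja=0\ (j\notin H)\}.$$
Restriction identifies $\bigoplus_{H\supset I}P_H$ with $\mathcal K^*(B/(T_i)_{i\in I})$ and kills the other summands.

Put $B_I=\big(B/(T_i)_{i\in I}\big)[1/T_j:j\notin I]$. Write $T_S$ for the ordered product of the symbols of the $T_j$, $j\in S$. Then
$$H^q(B_I,\mathcal K^*)=0\quad(q>0),\qquad\mathcal K^*(B_I)=\bigoplus_{H\supset I}\ \bigoplus_{S\subset H\setminus I}T_SP_H,\tag{4}$$
with each $T_SP_H\cong P_H$. To see this, invert the $T_j$ one at a time and use the localization sequence. At each step, the residue along $T_j=0$ is split by $a\mapsto\{T_j\}e_ja$.

Next we claim that, inside $\mathcal K^*(B[1/T_j])$,
$$\{T_j\}P_H\subset P_H\qquad(j\notin H).\tag{5}$$
Let $a\in P_H$ and $b=\{T_j\}a$. The residue of $b$ is $a|_{T_j=0}=0$, so $b\in A$. Its restriction to $T_j=0$ is the residue of $\{T_j\}b=0$, so $e_jb=0$. For $i\ne j$ we have $e_ib=\{T_j\}e_ia$. This proves (5).

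Thus $P_H$ is a module over $\bigwedge^*\mathbb Z^{\mathbf I\setminus H}$, where the basis vectors are denoted $T_j$. For $H\ne\emptyset$, put
$$\widetilde Q_H=\textstyle\bigwedge^*\mathbb Z^{\mathbf I}\otimes_{\bigwedge^*\mathbb Z^{\mathbf I\setminus H}}P_H=\bigwedge^*\mathbb Z^H\otimes P_H,\qquad Q_H=\widetilde Q_H/\epsilon\widetilde Q_H,$$
where $\epsilon=\sum_{j\in\mathbf I}T_j$. For *every* $h\in H$, the vectors $\epsilon$ and $T_j$ ($j\ne h$) form a basis of $\mathbb Z^{\mathbf I}$. Therefore
$$\widetilde Q_H=\bigoplus_{S\subset H\setminus h}(T_SP_H\oplus\epsilon T_SP_H),\qquad Q_H=\bigoplus_{S\subset H\setminus h}T_SP_H.\tag{6}$$

### 6.2. Local cohomology

Let $\Delta=\{\omega\in\mathbb R_{\ge0}^{\mathbf I}:\sum\omega_j=-\log|\pi|\}$. Let $\Delta_H$ be the closed face of points with support in $H$. For affine Nisnevich neighbourhoods $U$ of $y$, put
$$\tau_U=(-\log|T_j|)_j:\mathfrak U_\eta\to\Delta,\qquad\mathcal G^q=\varinjlim_UR^q\tau_{U*}\mathcal F^*.$$

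Let $\omega\in\Delta$ have support $I$, and choose $h\in I$. Let $U_I\subset U$ be the stratum where exactly the $T_i$ with $i\in I$ vanish. Then $\varprojlim U_I=\operatorname{Spec}B_I$. Let $\mathfrak U_I$ be the étale lift of $U_I$ over $\widehat{\mathbb G}_m^{\mathbf I\setminus I}\times\mathfrak Z$.

After rescaling $T_h$, the open part of $\mathfrak X$ where the $T_j$ with $j\notin I$ are invertible is $\mathfrak S_{|I|-1}\times\widehat{\mathbb G}_m^{\mathbf I\setminus I}\times\mathfrak Z$. Apply (T) to $U_I$, viewed inside $\mathfrak U$ and inside $\mathfrak S_{|I|-1}\times\mathfrak U_I$. This gives, naturally in $U$,
$$\tau_U^{-1}(\omega)\cong\mathfrak U_{I,\eta}\times\prod_{i\in I\setminus h}\{|T_i|=e^{-\omega_i}\}.$$
Proper base change, Corollary 4.3, Theorem A and (4) now give
$$\mathcal G^q=0\quad(q>0),\qquad\mathcal G^0_\omega=\bigoplus_{H\supset I}\ \bigoplus_{S\subset H\setminus h}T_SP_H.\tag{7}$$

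The symbols $\{T_j\}$ and the sections (2) define a map $\bigwedge^*\mathbb Z^{\mathbf I}\otimes P_H\to\Gamma(\Delta,\mathcal G^0)$. It kills multiples of $\epsilon$, since $\{\pi\}=0$. Consider its germ at $\omega$.

* If $I\not\subset H$, the germ is zero, since $P_H$ restricts to zero on $B_I$.
* If $I\subset H$, the germ respects the module structure (5), since the $T_j$ with $j\notin H$ are units in $B_I$.

So the map factors through $Q_H$, and its values are supported on $\Delta_H$. We obtain a morphism from a sum of constant sheaves on closed faces,
$$\bigoplus_{H\ne\emptyset}(Q_H)_{\Delta_H}\longrightarrow\mathcal G^0.$$
It is an isomorphism on stalks by (6) and (7).

The faces are contractible. By the Leray spectral sequence, the Nisnevich stalks in (3), summed over $p$, are therefore
$$\mathcal H^q_y=0\quad(q>0),\qquad\mathcal H^0_y=\bigoplus_{H\ne\emptyset}Q_H.$$
The last group is generated by symbols of $\mathcal L$. It injects into the sum of the stalks of $\mathcal G^0$ at the vertices, so it is detected at the points $x_\xi$. Hence $\mathcal H^0=\mathcal K^p_{\log}$ in degree $p$, and (3) proves the first assertion of Theorem B.

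### 6.3. The spectral sequence

We use Steenbrink's construction [St], as does [M1].

Consider the map $\bigwedge^*\mathbb Z^{\mathbf I}\otimes P_H\to\widetilde{\mathcal K}^*_y$ given by $T_j\mapsto[T_j]$. Its component at the generic point of $T_h=0$ vanishes for $h\notin H$. For $h\in H$ that component factors through $\widetilde Q_H$, and it is injective on $\bigoplus_{H\ni h}\widetilde Q_H$ by (4) and (6). The images of these maps span $\widetilde{\mathcal K}^*_y$. Thus
$$\widetilde{\mathcal K}^*_y=\bigoplus_{H\ne\emptyset}\widetilde Q_H,\qquad\mathcal K^p_{\log}=\widetilde{\mathcal K}^p/\epsilon\widetilde{\mathcal K}^{p-1}.$$

Let $W_n\subset\widetilde{\mathcal K}^*$ be spanned by products of $[f]$'s in which at most $n$ entries lie outside $\mathcal O_{\mathfrak U}^\times$. Put $W_n=0$ for $n<0$. By (5), the stalk of $W_n$ is $\bigoplus_H\bigwedge^{\le n}\mathbb Z^H\otimes P_H$.

Order the components of $Y$. For $n\ge1$, the rule $\{\bar u_1,\dots,\bar u_l\}\mapsto T_J[u_1]\cdots[u_l]$ defines an isomorphism
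$$\bigoplus_{|J|=n}\mathcal K^l_{Y_J}\cong\operatorname{Gr}^W_n\widetilde{\mathcal K}^{n+l}.\tag{8}$$
It is independent of the lifts $u_i$, because $T_JP_H\subset W_{n-1}$ when $J\not\subset H$. It is independent of the coordinates $T_j$, which are unique up to units. It is bijective by the description of the stalks.

Put $C^u=\widetilde{\mathcal K}^{p+u+1}/W_u$ for $u\in\mathbb Z$, with differential given by multiplication by $\epsilon$. Writing $P^d_H$ for the degree $d$ part of $P_H$, we have
$$C^u_y=\bigoplus_{H\neq\emptyset}\ \bigoplus_{0\le d\le p}\textstyle\bigwedge^{p+u+1-d}\mathbb Z^H\otimes P_H^d.$$
Filter by $d$. By (5), the graded pieces are Koszul complexes for the primitive vector $\sum_{j\in H}T_j$, and these are split exact. So $C^\bullet$ is exact, and $C^{\ge0}$ is a resolution of $\mathcal K^p_{\log}$.

For $u\ge0$, let $M_sC^u$ be the image of $W_{s+2u+1}$. The differential maps $M_s$ into $M_{s-1}$. By (8),
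$$\operatorname{Gr}^M_{-a}C^{\ge0}=\bigoplus_{u\ge\max(0,a)}\ \bigoplus_{|J|=2u-a+1}\mathcal K^{p+a-u}_{Y_J}[-u].$$
On the smooth varieties $Y_J$, Nisnevich and Zariski cohomology agree by Theorem A. So this finite filtration gives the stated spectral sequence. ∎

## 7. Proof of Theorem C

By Lemma 5.3 we may work with $\mathbf H(U)=R\Gamma(U^\beth,\mathcal F^p)$, now on all $k$-varieties. It satisfies Nisnevich excision by §5.2.

Let $U'\to U$ be proper and an isomorphism outside a closed $Z\subset U$, with preimage $Z'$. By the valuative criterion, $U'^\beth\setminus Z'^\beth\to U^\beth\setminus Z^\beth$ is a proper bijection preserving the fields $\mathcal H(x)$. So $\mathbf H$ also satisfies excision for abstract blow-ups, and hence cdh descent [V].

The presheaf in Theorem C is the subpresheaf of $H^0\mathbf H$ generated by symbols of units. Indeed, a symbol sum that vanishes for the trivial absolute value on $\kappa(u)$ vanishes for every absolute value on $\kappa(u)$ trivial on $k$.

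Henselian valuation rings form a conservative family of points for the cdh topology [GK]. So it remains to prove the following.

**Lemma 7.1.** *Let $V\supset k$ be a henselian valuation ring. The stalk $\mathbf H(V)$ is concentrated in degree zero, where it is generated by symbols of units of $V$.*

*Proof.* The ring $V$ is a filtered union of henselian valuation rings of finite rank over $k$: intersect it with relatively algebraically closed subfields of finite transcendence degree. So assume that $V$ has primes $\mathfrak p_0\subset\dots\subset\mathfrak p_n$, with residue fields $F_i$.

The stalk is the cohomology of the space of multiplicative seminorms on $V$ bounded by $1$. This space is a chain of $n$ segments, whose vertices are the trivial absolute values on the $F_i$. The $i$-th open edge consists of the powers of one absolute value $|\cdot|_i$ on $F_i$, with residue field $F_{i+1}$. On that edge the sheaf is constant, with value $G_i=K^p(F_i,|\cdot|_i)$.

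So $\mathbf H(V)$ is the two-term complex
$$\bigoplus_{i=0}^nK^p(F_i/k)\to\bigoplus_{i=0}^{n-1}G_i,\qquad(s_i)\mapsto(\lambda_is_i-\iota_is_{i+1}).$$
Here $\lambda_i$ is the natural surjection and $\iota_i$ comes from (K3). The differential is therefore surjective.

Let $(s_i)$ be in the kernel. Subtracting symbols of units, we may assume $s_n=0$. By descending induction, it suffices to show that $\ker\lambda_i$ is generated by symbols of units of $V/\mathfrak p_i$ with one entry congruent to $1$ modulo $\mathfrak p_{i+1}$. We may take $i=0$. Write $\mathfrak p=\mathfrak p_1$.

Let $\alpha\in\ker\lambda_0$. Choose $t_1,\dots,t_m$ whose absolute values form a basis of the group generated by the absolute values of the entries of $\alpha$. Then $\alpha=\sum_St_S\alpha_S$, where $t_S=\prod_{j\in S}\{t_j\}$ and the $\alpha_S$ have entries in $V_{\mathfrak p}^\times$. By (K3), every $\alpha_S$ reduces to zero in $K^*(F_1/k)$.

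The reductions of the entries generate a finitely generated extension $F'/k$. It is separably generated because $k$ is perfect, so it lifts to the henselian ring $V_{\mathfrak p}$. By (K2), the lifted reductions of the $\alpha_S$ vanish in $K^*(F_0/k)$. Subtracting them writes $\alpha$ as a sum of symbols $\{1-a,b_2,\dots,b_p\}$ with $0\ne a\in\mathfrak p$.

Finally we make the entries $b=b_j$ units, one at a time, by a standard use of the Steinberg relation. Multiply $b$ by a power of $a$, and invert it if necessary, to arrange that $b\in V$ and $|a|_0<|b|_0$. If $b$ is not a unit, put
$$u=1+a(1-b)/b\in1+\mathfrak p.$$
Then $1-bu=(1-a)(1-b)\in V^\times$, and
$$\{1-a,b\}=\{1-bu,b\}=\{u,1-bu\}.$$
The first entry is again in $1+\mathfrak p$, so the process continues with the next $b_j$. ∎

This proves Theorem C.

## 8. Consequences

**Corollary 8.1.** *If $\mathfrak X$ is strictly semistable and its dual complex has dimension $r$, then $H^{p,q}(\mathfrak X_\eta)=0$ for $q>p+r$.*

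*Proof.* A nonzero term in Theorem B has $b\le p$ and $a\le|J|-1\le r$. ∎

**Corollary 8.2.** *Let $X$ have a smooth proper model with special fibre $Y$, and let $\tilde k$ be algebraically closed. For $p\ge1$ we have $H^{p,0}(X^{\rm an})=0$ and*
$$H^{p,p-1}(X^{\rm an})\cong\operatorname{coker}\big(\mathrm{CH}^{p-1}(Y)\otimes\tilde k^\times\to\mathrm{CH}^p(Y,1)\big).$$

*Proof.* We may assume $Y$ connected. Every valuation of $\tilde k(Y)/\tilde k$ has a centre on $Y$. There a global section of $\mathcal K^p$ is a sum of symbols of units, so the valuation kills it. This gives the first claim.

For the second, note that $N_0=0$ and $N_1(F)=\tilde k^\times$. Use the cohomology sequence of $0\to N_*\to K^M_*\to K^*\to0$, together with the standard identification of $\mathrm{CH}^p(Y,1)$ with the degree $p-1$ cohomology of the Gersten complex of $K^M_p$. ∎

Now let $k$ be algebraically closed and non-trivially valued, with $\tilde k$ algebraic over a finite field. Liu conjectured that, for smooth proper $X$ and $p\ge q$, his iterated monodromy map
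$$H^{p,q}(X^{\rm an})_{\mathbb R}\to H^{q,p}(X^{\rm an})_{\mathbb R}$$
is an isomorphism [L, Conjecture 5.2].

**Corollary 8.3.** *Let $X$ have a smooth proper model over such a field, with special fibre $Y$.*

1. *Liu's conjecture holds for $X$ if and only if $H^q(Y,\mathcal K^p)_{\mathbb Q}=0$ for all $q<p$. For surfaces, this is equivalent to $\mathrm{CH}^2(Y,1)_{\mathbb Q}=0$.*
2. *Liu's conjecture for $X$ implies $K_1(Y)_{\mathbb Q}=0$. So the general conjecture implies the $K_1$-case of Parshin's conjecture: $K_1$ of a smooth projective variety over a finite field is torsion.*
3. *Liu's conjecture holds for $X$ if $Y$ is an abelian variety whose models over finite fields satisfy the Tate conjecture. By [Sp], it holds unconditionally if $Y$ is isogenous to a product of elliptic curves.*

*Proof.* For $p>q$ the target of Liu's map vanishes by Theorem A. Since $\tilde k^\times$ is torsion, Corollary 8.2 gives (1). It also gives (2), because $K_1(Y)_{\mathbb Q}=\bigoplus_p\mathrm{CH}^p(Y,1)_{\mathbb Q}$. For the last sentence of (2), take constant families in equal characteristic, and use that rational K-theory injects under algebraic extension of the ground field.

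For (3) we use the Frobenius argument of Soulé, Geisser and Kahn (see [Ka]). By passage to the limit, it suffices to treat a model $Y_0$ over $\mathbb F_m$, of dimension $g$. Chow correspondences act on $G=H^q(Y_0,\mathcal K^p)_{\mathbb Q}$ through the operations of [R, §§12–14]. The Frobenius $\phi$ acts by $m^p$, since it fixes the underlying space and raises functions to the $m$-th power.

Frobenius acts semisimply on the $\ell$-adic cohomology of $Y_0$. So there is $f\in\mathbb Q[t]$ with $f(m^p)=1$ such that $f(\phi)$ is the projector onto its $m^p$-eigenspace. By the Tate conjecture, this eigenspace has a basis of classes $a_i\in\mathrm{CH}^p(Y_0)_{\mathbb Q}$, with dual classes $b_i\in\mathrm{CH}^{g-p}(Y_0)_{\mathbb Q}$.

The correspondence $f(\phi)-\sum b_i\times a_i$ is homologically trivial. It is therefore nilpotent, by Kimura's theorem for abelian varieties [Ki]. For $q<p$, each $b_i\times a_i$ acts on $G$ through the cycle homology of a point in dimension $p-q$, which is zero. So this nilpotent correspondence acts as the identity on $G$, and $G=0$. ∎
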